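\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
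\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WP}{\mathrm{WP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divergence}{div}

\title[Small scales determine large scales]{The small scales of a typical Navier--Stokes flow determine its large scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the incompressible Navier--Stokes equations on $\TT^d$, $d\ge2$, with Gaussian initial data. We prove that almost surely, at every time of its existence, the solution is determined by its Fourier coefficients above an arbitrary cutoff at that single time. One may even discard infinitely many coefficients, provided that only $O(R^{d-1})$ of them lie in the ball of radius $R$. The law of the solution is therefore maximally rigid: its tail $\sigma$-algebra is the full $\sigma$-algebra, and it is singular with respect to each of its translates and to every Gaussian measure. This holds at every positive time. Previously, singularity was known with respect to the heat evolution of the initial measure, at almost every time.

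The proof rests on a Weyl law for the $\eps$-entropy of the image of the flow, whose leading term is that of the heat equation. We show that the states which have the same small scales as another state have smaller entropy at the next order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We are concerned with the Navier--Stokes equations
\begin{equation}\label{eqn:NSE}\tag{NSE}
\begin{cases}
(\partial_t-\Delta)u+(u\cdot\nabla)u+\nabla p=f,\\
u(0)=u_0,\quad \nabla\cdot u=0
\end{cases}
\end{equation}
on $\TT^d$, $d\ge2$. The force $f$ is fixed, real-analytic, of mean zero and independent of time, and it may vanish. We fix $\sigma>\frac d2$, denote by $\WP(t)\subseteq H^\sigma$ the open set of mean-zero, divergence-free data whose solution exists in $C([0,t];H^\sigma)$, and write $\Phi_t\colon\WP(t)\to H^\sigma$ for the solution map. If the datum is drawn from a probability measure $\nu_0$, then the statistical state of the fluid at time $t$ is
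\[
\nu_t\coloneqq(\Phi_t)_\#(\mathbf 1_{\WP(t)}\nu_0).
\]
The main example is the Gaussian measure $\nu_0=\mu_0$ with covariance $(-\Delta)^{-\alpha}$ on divergence-free fields, where $\alpha>\sigma+\frac d2$.

For many equations, the law of the solution is equivalent to a Gaussian measure. This is the content of the quasi-invariance theory for Hamiltonian PDEs that began with Tzvetkov \cite{Tzv15}, and of the quasi-Gaussianity theorems for stochastically forced fluids of Mattingly and Suidan \cite{MS05} and of Coe, Hairer and Tolomeo \cite{CHT25}. In such cases, the small scales of the solution are asymptotically independent of the large ones. Hamiltonian examples in which equivalence fails were found in \cite{CT,Coe26}.

Nikov and Tolomeo \cite{NT26} asked whether equivalence holds for \eqref{eqn:NSE}, with $\mu_t\coloneqq(\re^{t\Delta})_\#\mu_0$ as the reference measure. For $f=0$ and $\alpha>d+6$, they proved that $\nu_t\perp\mu_t$ for almost every $t$. Their result excludes the most natural candidate, but it leaves the structure of $\nu_t$ open. The nonlinearity might only change the covariance of the small scales, possibly in a way that depends on the solution. A much weaker form of quasi-Gaussianity, which involves no reference measure, is the subject of the following question.
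\begin{center}\vspace{3pt}
Given the high Fourier modes of $u(t)$, is any randomness left in the low ones?\vspace{3pt}
\end{center}
For $\mu_t$ the two groups of modes are independent. The theory of determining modes of Foias and Prodi \cite{FP67} goes in the opposite direction: in two dimensions, the history of finitely many low modes asymptotically determines the high ones.

We show that no randomness is left. To state the result, let $P_{\le L}$ be the projection onto the frequencies $|n|\le L$.

\begin{defn}\label{def:main}
A Borel probability measure $\nu_0$ on $H^\sigma$ is \emph{diffuse} if there is a constant $C$ such that, for every $L\ge1$, the conditional law of $P_{\le L}u_0$ given $P_{>L}u_0$ almost surely has a Lebesgue density bounded by $\exp(CL^{d+1})$. A linear subspace $Y\subseteq L^2$ is \emph{thin} if $\dim P_{\le L}Y=O(L^{d-1})$.
\end{defn}

The measure $\mu_0$ is diffuse, and so is any Gaussian measure whose coordinates in a real Fourier basis are independent with variances at least $\re^{-C|n|}$. Every finite-dimensional space is thin. So is the space of fields with spectrum in a given finite union of hyperplanes.

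\begin{thm}\label{thm:main}
Let $Y$ be a thin subspace. There is a meagre Borel set $\cX\subseteq H^\sigma$, which is null for every diffuse measure, with the following property. If $u_0\notin\cX$, then for every $t>0$ such that $u_0\in\WP(t)$, and for every $v_0\in\WP(t)$,
\[
\Phi_t(v_0)-\Phi_t(u_0)\in Y\quad\Longrightarrow\quad v_0=u_0 .
\]
\end{thm}

The exceptional set does not depend on $t$, and nothing is assumed about the competitor $v_0$. Thus a typical solution never shares its high modes with another solution, even for an instant. Likewise, its average in the $x_1$ direction is determined by the instantaneous fluctuation around that average. For the law of the solution, we obtain the following.

\begin{cor}\label{cor:law}
Let $\nu_0$ be diffuse, and let $t>0$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item For every $L$ there is a Borel map $\Psi_L$ such that $P_{\le L}u=\Psi_L(P_{>L}u)$ for $\nu_t$-almost every $u$. Hence the tail $\sigma$-algebra of the Fourier coefficients is the Borel $\sigma$-algebra, up to $\nu_t$-null sets.
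\item The measure $\nu_t$ is singular with respect to its translate by any $h\ne0$.
\item The measure $\nu_t$ is singular with respect to every Gaussian measure on $L^2$.
\end{enumerate}
\end{cor}

In the terminology of random fields and point processes \cite{GP17,GL18}, item (i) says that the field $(\hat u(t,n))_{n\in\ZZ^d}$ is \emph{maximally rigid}. By Kolmogorov's zero-one law, measures equivalent to $\mu_t$ are at the other extreme, with a trivial tail.

Our second result identifies a feature of the heat flow that does survive. Following Kolmogorov and Tikhomirov \cite{KT59}, let $\cN(Z,\eps)$ be the least number of sets of $L^2$-diameter at most $2\eps$ that cover $Z$. Let $\omega_d$ be the volume of the unit ball of $\RR^d$.

\begin{thm}[Weyl law for the entropy]\label{thm:entropy}
Let $t>0$, and let $G\subseteq\WP(t)$ be a compact set which has positive measure for some diffuse measure. Then, as $\ell\to\infty$,
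\[
\log\cN\bigl(\Phi_t(G),\re^{-\ell}\bigr)=\frac{2(d-1)\omega_d}{d+2}\,t^{-\frac d2}\,\ell^{\frac{d+2}2}+O\bigl(\ell^{\frac{d+1}2}\bigr).
\]
\end{thm}

The leading term depends neither on the force nor on the size of the data. Our estimates also remove the exceptional times in the comparison of \cite{NT26} between $\mu_t$ and the evolution of an arbitrary initial measure.

\begin{cor}\label{cor:heat}
For every $t>0$, we have $\mu_t(\Phi_t(\WP(t)))=0$. In particular, $\nu_t\perp\mu_t$ for every $t>0$ and every probability measure $\nu_0$ on $H^\sigma$.
\end{cor}

\subsection{Heuristic for rigidity and strategy of the proof}
The difference $w$ of two nearby solutions satisfies, to leading order at high frequency,
\[
\partial_tw-\Delta w+(u\cdot\nabla)w=0 .
\]
For most large $n$, this equation has approximate solutions
\begin{equation}\label{eqn:WKB}
w\approx\re^{-t|n|^2+\ri n\cdot x}\,\re^{a(t,x)},\qquad 2\,n\cdot\nabla a=n\cdot u(t).
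\end{equation}
At resolution $\re^{-tN^2}$, only those with $|n|\le N$ are visible. This suggests that $\Phi_t(G)$ looks, near $u(t)$ and at this resolution, like the span of the functions \eqref{eqn:WKB} with $|n|\le N$. The dimension of this space is the same as for the heat equation, which explains Theorem~\ref{thm:entropy}. The space itself is different, because the gauge factor $\re^a$ does not tend to $1$ as $n\to\infty$. It depends on $u(t)$, low modes included.

Suppose now that a set of states $u(t)$ of positive measure have partners $v(t)\ne u(t)$ with the same small scales. Their differences must then be compatible with two different gauges. Near the sphere $|n|=N$, this says that a function has its spectrum in a half-space both before and after multiplication by the ratio of the gauges. We show that this forces the function to vanish. As a consequence, a fixed proportion of the modes in the shell $N-M\le|n|\le N$ is lost, for arbitrarily large $M$. The entropy at resolution $\re^{-tL^2}$ then drops by $cML^{d+1}$, which exceeds the remainder in the Weyl law.

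To turn this into a proof, all other errors have to be $O(L^{d+1})$, without a logarithmic loss. We cannot use an inertial manifold or a spectral gap, and \eqref{eqn:WKB} fails for resonant $n$. Instead, we work in complex time. There are three ingredients.

The first is a lower bound for Jacobians of the flow. We start from the trace formula which is used in \cite{CF85} to bound volumes from above, and we reverse the inequality by subharmonicity. We pass from Jacobians to probabilities by polynomial approximation and B\'ezout's theorem, in the spirit of Yomdin \cite{Yom87}.

The second is a description of the spectrum of $w(t)$ with an error of bounded size in $|n|$ on average. The use of complex time to prove convexity estimates goes back to Agmon and Nirenberg \cite{AN63}. Removing a transport term by a gauge transformation is a device from the theory of one-dimensional parabolic equations, see Kukavica \cite{Kuk03}. Here we need one gauge for each direction $n/|n|$. The resulting bounds are iterated over scales as in the classical squeezing argument \cite{Lad82}.

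The third is the vanishing statement above. As in the theorem of Douglas, Shapiro and Shields \cite{DSS70}, its failure would provide a meromorphic continuation of the ratio of the gauges. We exclude this by means of incompressibility.

\subsection{Notation}
We give $\TT^d=(\RR/2\pi\ZZ)^d$ its normalised measure. Unless stated otherwise, $L^2$ and $H^\sigma$ consist of real, mean-zero, divergence-free fields; when time or data are complex, we use their complexifications. The $L^2$ norm is $\|\cdot\|$. With $\Pi$ the Leray projection, we put $B(u,v)=-\Pi((u\cdot\nabla)v)=-\Pi\divergence(u\otimes v)$.

For $S\subseteq\ZZ^d$, let $P_S$ be the projection onto the frequencies in $S$. If $S=-S$ and $0\notin S$, then $P_SL^2$ has real dimension $(d-1)\#S$. Let $(e_i)$ be an orthonormal basis of $L^2$ with $-\Delta e_i=\lambda_ie_i$ and $\lambda_1\le\lambda_2\le\cdots$. For an integer $L\ge1$, we set
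\[
E_L=P_{\le L}L^2,\qquad D=\dim E_L,\qquad\Lambda=\sum_{i\le D}\lambda_i,\qquad\eps_L=\re^{-tL^2},
\]
and
\begin{equation}\label{eqn:H}
\sH_t(L)\coloneqq tL^2D-t\Lambda=(d-1)t\!\!\sum_{0<|n|\le L}\!\!(L^2-|n|^2)=\frac{2(d-1)\omega_d}{d+2}\,tL^{d+2}+O(L^{d+1}).
\end{equation}
For $\varrho>0$ and $n\in\ZZ^d$, we use an analytic norm and a norm localised near the frequency $n$,
\[
|g|_\varrho=\sum_m\re^{\varrho|m|}|\hat g(m)|,\qquad\|w\|_{n,\varrho}^2=\sum_k\re^{-2\varrho|k|}|\hat w(n+k)|^2 .
\]
The first is an algebra norm, and
\begin{equation}\label{eqn:norms}
|\hat w(n)|\le\|w\|_{n,\varrho},\qquad\|gw\|_{n,\varrho}\le|g|_\varrho\|w\|_{n,\varrho},\qquad\sum_n\|w\|_{n,\varrho}^2=C_\varrho\|w\|^2 .
\end{equation}
Finally, we recall that in a Euclidean space of dimension $k$, a $\delta$-separated set of diameter at most $A$ has at most
\begin{equation}\label{eqn:volume}
(1+2A/\delta)^k
\end{equation}
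points.

\subsection{Further remarks}
\begin{remark}
Some exceptional set and some restriction on $Y$ are necessary. Let $f=0$. Shear flows solve the heat equation, so two of them can differ in a single pair of modes. Moreover, for any solution $u$, its translate by $\pi$ in the $x_1$ variable is a solution which differs from $u$ only at the frequencies with $n_1$ odd. Hence $O(L^{d-1})$ cannot be replaced by $O(L^d)$ in Definition~\ref{def:main}. We do not know what happens in between.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} is a uniqueness statement for exact observations, and we make no claim about stability under noise. For $d=2$ we have $\WP(t)=H^\sigma$. For $d\ge3$ our results hold on the maximal interval of existence, with no assumption of global regularity. We do not consider continuations after a blow-up, for which see \cite[Corollary~1.2]{NT26}. Other recent results on the range of the solution map can be found in \cite{BLT26}.
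\end{remark}

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains preliminary material. The three ingredients described above are proved in Sections~\ref{sec:small}, \ref{sec:local} and~\ref{sec:density}, which are independent of each other. In Section~\ref{sec:proof} we deduce the covering bounds and prove the results stated in this introduction.

\section{Preliminaries}\label{sec:prelim}
We first set up the complex domain on which all our estimates take place. We then define the gauges and count the resonant frequencies, and finally we recall a theorem from several complex variables.

\subsection{Analytic extension of the flow}
Throughout, $\beta=8\pi/17$.

\begin{lemma}\label{lem:analytic}
Let $\bar t>0$ and $\bar u_0\in\WP(\bar t)$. There exist $r\in(0,\bar t/10)$ and $\rho,R>0$ with the following property. For complex data with $\|u_0-\bar u_0\|_{H^\sigma}<4r$, the solution extends to the convex domain
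\[
\Omega=\{s\in\CC\colon|\arg s|<\beta,\ \Re s<\bar t+4r,\ |\Im s|<4r\}.
\]
It is holomorphic in $(s,u_0)$ with values in every $H^k$, and it is continuous at $s=0$ in $H^\sigma$. Moreover, $\|u(s)\|_{H^\sigma}\le R$ on $\Omega$, and
\begin{equation}\label{eqn:analytic}
|u(s)|_{5\rho}+|\partial_su(s)|_{5\rho}\le R\qquad\text{for }|s-\bar t|\le3r .
\end{equation}
\end{lemma}
\begin{proof}
This is classical \cite{FT89}, and we recall the argument. Consider holomorphic functions on $\{|\arg s|<\beta,\ |s|<T\}$, with the norm $\sup_s\|\re^{\sqrt{\Re s}\,|\nabla|}u(s)\|_{H^\sigma}$. This is an algebra norm up to a constant, and $|k|\re^{\sqrt x|k|-x|k|^2}\le Cx^{-1/2}$ for $x>0$. Hence the bilinear Duhamel term, integrated along rays, has norm $O(\sqrt T)$. The Picard iterates are polynomials in $u_0$, and they converge uniformly if $T$ is small in terms of $f$ and of a bound for $\|u_0\|_{H^\sigma}$. Repeating the construction at finitely many real times covers a neighbourhood of $(0,\bar t\,]$, for all data close to $\bar u_0$. The bound for $\partial_su$ follows from Cauchy's estimate.
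\end{proof}

From now on we fix $\bar t>0$ and two data $\bar u_0,\bar v_0\in\WP(\bar t)$, possibly equal, and we choose $r,\rho,R$ that work for both. We let $I=[\bar t-r,\bar t+r]$, and we let $\cB,\cB'$ be the closed real balls of radius $r$ in $H^\sigma$ centred at $\bar u_0,\bar v_0$. We call $I\times\cB\times\cB'$ a \emph{box}. By the Lindel\"of property, countably many boxes cover $\{(t,u_0,v_0)\colon t>0,\ u_0,v_0\in\WP(t)\}$.

Constants $C,c>0$ may depend on $d$, $\sigma$ and the box, and are uniform for $t\in I$. Statements about $\cB$ apply equally to $\cB'$. For $t\in I$, the sets $\Phi_t(\cB)$ and $\Phi_t(\cB')$ are contained in
\[
\cA=\{U\in L^2\colon|U|_{5\rho}\le R\},
\]
which is compact for the norm $|\cdot|_{4\rho}$.

\subsection{Gauges and small divisors}
For $\xi\in\RR^d\setminus\{0\}$, we define
\begin{equation}\label{eqn:gauge}
a_\xi[U](x)=\sum_{m\colon\xi\cdot m\ne0}\frac{\xi\cdot\hat U(m)}{2\ri\,\xi\cdot m}\,\re^{\ri m\cdot x}.
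\end{equation}
This function is real if $U$ is real, and it depends only on the direction of $\xi$. We measure the resonance of $n\in\ZZ^d\setminus\{0\}$ by
\[
\Gamma_n=2+\sup_{m\in\ZZ^d\setminus\{0\}}\frac{\re^{-\rho|m|}\,|n|}{\max\{1,|n\cdot m|\}}.
\]
Considering separately the terms with $n\cdot m\ne0$ and with $n\cdot m=0$, we obtain for mean-zero $U$
\begin{equation}\label{eqn:gauge bd}
|a_n[U]|_{\varrho}\le\Gamma_n|U|_{\varrho+\rho},\qquad\bigl|2n\cdot\nabla a_n[U]-n\cdot U\bigr|_{\varrho}\le\Gamma_n|U|_{\varrho+\rho}.
\end{equation}
Given a constant $c_0>0$, which will be fixed after Lemma~\ref{lem:vertical}, we set
\[
\kappa_n=\begin{cases}\log\Gamma_n&\text{if }\Gamma_n\le c_0\log|n|,\\ \log(2+|n|)&\text{otherwise.}\end{cases}
\]
Note that $\log2\le\kappa_n=\kappa_{-n}\le\log(2+|n|)$.

\begin{lemma}\label{lem:count}
For $L\ge2$ and $\lambda>0$, we have
\[
\#\{0<|n|\le L\colon\Gamma_n>\lambda\}\le CL^d/\lambda,\qquad\sum_{0<|n|\le L}\kappa_n\le CL^d .
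\]
\end{lemma}
\begin{proof}
We may assume that $\lambda\ge4$. If $|n|\le L$ and $\Gamma_n>\lambda$, then $\max\{1,|n\cdot m|\}<T_m\coloneqq2\re^{-\rho|m|}L/\lambda$ for some $m\ne0$. For a given $m$, there is no such $n$ if $T_m\le1$, and there are at most $CL^{d-1}T_m$ otherwise. Summing over $m$ gives the first bound. It implies that $\sum_{|n|\le L}\log\Gamma_n\le CL^d$. It also implies that at most $CL^{d/2}+CL^d/\log L$ frequencies with $|n|\le L$ satisfy $\Gamma_n>c_0\log|n|$. The second bound follows.
\end{proof}

Using this lemma, we fix $\Gamma_*=\Gamma_*(d,\rho)$ such that $\{n\colon\Gamma_n\le\Gamma_*\}$ has lower density at least $\frac34$ in $\ZZ^d$. Densities are always computed along the balls $\{|n|\le L\}$.

\subsection{Meromorphic continuation along lines}
We will use the following theorem of Rothstein and Kazaryan \cite{Kaz84}.

\begin{thm}\label{thm:mero}
Let $\mathcal U\subseteq\CC^p$ be a domain, and let $g$ be holomorphic on $\mathcal U\times\{|\zeta|<r_1\}$. Suppose that $g(\xi,\cdot)$ extends meromorphically to $\CC$ for every $\xi$ in a non-pluripolar set $A\subseteq\mathcal U$. Then $g$ extends meromorphically to $\mathcal U\times\CC$.
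\end{thm}

This form can also be read off from \cite[Theorem~4.1]{JP03}. After a pluripolar set is removed from $A$, that result gives an extension to a neighbourhood of $A\times\CC$. Let $\{|\zeta|<\varrho(\xi)\}$ be the largest Hartogs domain to which $g$ extends. As recalled in the proof given there, $-\log\varrho$ is plurisubharmonic. It equals $-\infty$ on $A$, hence everywhere. We recall that subsets of $\RR^p$ of positive Lebesgue measure are not pluripolar.

\section{Small ball estimates}\label{sec:small}
This section shows that the flow does not concentrate a diffuse measure more than the heat flow does, up to the permitted error.

\begin{prop}\label{prop:small}
Let $\nu_0$ be diffuse. There is a constant $C$, which also depends on $\nu_0$, such that for all $t\in I$, all $z\in L^2$ and all large $L$,
\[
\nu_0\bigl\{u_0\in\cB\colon\|\Phi_t(u_0)-z\|\le2\eps_L\bigr\}\le\exp\bigl(-\sH_t(L)+CL^{d+1}\bigr).
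\]
\end{prop}

Fix $u_0\in\cB$ and write $P=P_{\le L}$. For $i\le D$, let $w_i(s)=\mathrm D\Phi_s(u_0)e_i$. Then
\[
\partial_sw_i=(\Delta+\mathcal L(s))w_i,\qquad\mathcal L(s)w\coloneqq B(u(s),w)+B(w,u(s)).
\]
We study the Jacobian $J(s)=\|w_1(s)\wedge\cdots\wedge w_D(s)\|$. Since $u$ is bounded in $L^\infty$ on $\Omega$, we can write $\mathcal L=|\nabla|\,T$ with $\|T\|_{L^2\to L^2}\le C$. Since $u$ has mean zero, the diagonal Fourier blocks of $\mathcal L$ vanish, and so $\tr(P\mathcal L)=0$.

\begin{lemma}\label{lem:trace}
Let $Q$ be an orthogonal projection of rank $D$ onto a space of smooth complex fields. For $s\in\Omega$ and $|\vartheta|\le\beta$,
\[
\Re\bigl(\re^{\ri\vartheta}\tr(Q(\Delta+\mathcal L(s)))\bigr)\le-\Lambda\cos\vartheta+CL^{d+\frac34}.
\]
\end{lemma}
\begin{proof}
Let $x_i=\|(Q-P)e_i\|^2$. This equals $1-\|Qe_i\|^2$ for $i\le D$ and $\|Qe_i\|^2$ for $i>D$. In particular $\sum_{i\le D}x_i=\sum_{i>D}x_i$, and therefore
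\[
X\coloneqq\tr(Q(-\Delta))-\Lambda=\sum_i|\lambda_i-L^2|\,x_i .
\]
There are $O(L^{d-1/2})$ indices with $|\lambda_i-L^2|\le L^{3/2}$, so $\sum_ix_i\le CL^{d-1/2}+L^{-3/2}X$. It follows that
\[
\bigl\|(Q-P)|\nabla|\bigr\|_{\mathrm{HS}}^2=\sum_i\lambda_ix_i\le X+L^2\sum_ix_i\le CL^{d+\frac32}+2L^{\frac12}X .
\]
The operator $Q-P$ has rank at most $2D$. Hence
\[
|\tr(Q\mathcal L)|=|\tr((Q-P)|\nabla|T)|\le CL^{\frac d2}\bigl(L^{d+\frac32}+L^{\frac12}X\bigr)^{\frac12}\le X\cos\beta+CL^{d+\frac34},
\]
which gives the claim.
\end{proof}

\begin{lemma}\label{lem:jacobian}
For all $u_0\in\cB$, all $t\in I$ and all large $L$, we have $J(t)\ge\exp(-t\Lambda-CL^{d+1})$.
\end{lemma}
\begin{proof}
Where $J\ne0$, the derivative of $\log J$ in the direction $\re^{\ri\vartheta}$ is the left-hand side in Lemma~\ref{lem:trace}, with $Q$ the projection onto the span of the $w_i$. Therefore, for a suitable constant $C'$, the function
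\[
F(s)=\bigl(C'L^{d+\frac34}-\Lambda\bigr)\Re s-\log J(s)
\]
is nondecreasing in every direction $\re^{\ri\vartheta}$ with $|\vartheta|\le\beta$. It tends to $0$ as $s\to0$, so $F\ge0$ on $\Omega$. It is superharmonic, because $J$ is the norm of a holomorphic function.

We first bound $F$ for real $s\le L^{-4}$. Let $e\in E_L$ be a unit vector, and let $w$ be the linearised solution with datum $e$. Then $w-e$ solves the linearised equation with zero datum and source $(\Delta+\mathcal L)e$. This source has norm $O(L^2)$, since multiplication by an $H^\sigma$ function is bounded on $H^1$. The energy estimate gives $\|w(s)-e\|\le CL^2s$. We also have $\|P(\Delta+\mathcal L)\|_{L^2\to L^2}\le CL^2$. Thus the matrix $\mathcal M(s)=P\,\mathrm D\Phi_s(u_0)|_{E_L}$ satisfies, in operator norm,
\[
\mathcal M=1+O(L^2s),\qquad\mathcal M'\mathcal M^{-1}=P(\Delta+\mathcal L)P+O(L^4s).
\]
Taking traces, we find that $\log J(s)\ge\log\det\mathcal M(s)\ge-\Lambda s-CL^ds$. In particular,
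\begin{equation}\label{eqn:F small}
F(L^{-4})\le CL^{d+\frac34-4}.
\end{equation}

Let $\omega$ be the harmonic measure of the segment $\Sigma=[\bar t+r,\bar t+2r]$ in $\Omega\setminus\Sigma$. By monotonicity, $F\ge F(t)$ on $\Sigma$. The minimum principle then gives $F\ge F(t)\,\omega$. The map $s\mapsto s^{17/16}$ sends the part of $\Omega$ near $0$ onto a half-disc, so Hopf's lemma yields $\omega(s)\ge cs^{17/16}$ for small $s>0$. Together with \eqref{eqn:F small}, this shows that $F(t)\le CL^{d+\frac34-4+\frac{17}4}=CL^{d+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $K=L^{d+3}$, and let $\mathcal F$ be the Taylor polynomial of degree $K$ of the map $P_{\le K}\Phi_t$ at $\bar u_0$. By Lemma~\ref{lem:analytic} and Cauchy's estimates,
\[
\|\mathcal F-\Phi_t\|+\|\mathrm D\mathcal F-\mathrm D\Phi_t\|_{H^\sigma\to L^2}\le C\re^{-cK}\qquad\text{on }\cB .
\]
The Jacobians of the two maps along $E_L$ thus differ by at most $D(CL^\sigma)^D\re^{-cK}$. Since $\Lambda=O(L^{d+2})$, the bound of Lemma~\ref{lem:jacobian} also holds for the Jacobian of $\mathcal F$.

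Fix $y\in P_{>L}H^\sigma$, and let $X$ be the set of $x\in E_L$ such that $x+y\in\cB$ and $\|\Phi_t(x+y)-z\|\le2\eps_L$. The map $x\mapsto\mathcal F(x+y)$ has $O(K^d)$ coordinates in the basis $(e_i)$. Each choice $\iota$ of $D$ of them defines a polynomial map $\mathcal F_\iota\colon E_L\to\RR^D$ of degree at most $K$, which sends $X$ into a cube of side $6\eps_L$. By B\'ezout's theorem, each regular value of $\mathcal F_\iota$ has at most $K^D$ preimages. The Cauchy--Binet formula and the area formula give
\[
|X|\,\re^{-t\Lambda-CL^{d+1}}\le\sum_\iota\int_X|\det\mathrm D\mathcal F_\iota|\,\rd x\le(CK^d)^DK^D(6\eps_L)^D .
\]
By \eqref{eqn:H}, $|X|\le\exp(-\sH_t(L)+CL^{d+1})$. We conclude by conditioning on $y=P_{>L}u_0$ and using Definition~\ref{def:main}.
\end{proof}

\section{Local theory for differences of solutions}\label{sec:local}
In this section $u,u'$ are two solutions with data in $\cB$, and $w=u-u'$, so that
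\begin{equation}\label{eqn:w}
\partial_sw-\Delta w=B(u,w)+B(w,u')\qquad\text{on }\Omega .
\end{equation}
We fix $t\in I$ and a real number $N\ge N_0$, where $N_0$ is a large constant, and we assume throughout that
\begin{equation}\label{eqn:small w}
\|w(t)\|\le\eps\coloneqq\re^{-tN^2}.
\end{equation}
We measure the size of $w(t)$ near the frequency $n$ by
\begin{equation}\label{eqn:mn}
m_n\coloneqq\|w(t)\|_{n,\rho}+\re^{-N}\eps,\qquad\text{so that}\qquad\sum_{|n|\le2N}m_n^2\le C\eps^2 .
\end{equation}
The following proposition is the rigorous substitute for \eqref{eqn:WKB}. From now on, $\eta=\frac1{20}$.

\begin{prop}[Location of the spectrum]\label{prop:edge}
There are constants $C_0$ and $N_0$ such that \eqref{eqn:small w} implies the following.
\begin{enumerate}[label=(\roman*)]
\item We have $\sum_{n\colon|n|\ge N+C_0\kappa_n}|\hat w(t,n)|^2\le\eta^2\eps^2$.
\item Suppose that $\frac N2\le|n|\le2N$, that $\Gamma_n\le\Gamma_*$ and that $|n+k|\ge N+C_0$. Then the Fourier coefficient of $\re^{-a_n[u(t)]}w(t)$ at $n+k$ is at most $C_km_n/N$ in modulus, where $C_k$ depends only on $k$ and the box.
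\end{enumerate}
\end{prop}

We first bound $w$ at earlier times with a loss $\re^{CN}$. We then remove this loss near $t$, for one frequency at a time.

\begin{lemma}[Approximate convexity]\label{lem:convex}
The function $\psi(s)=\log\|w(s)\|+N^2\Re s$ satisfies
\[
\psi(x)\le C+CN\sqrt{t-x}\qquad\text{for }0\le x\le t .
\]
Moreover, $\psi\le CN$ on the half-disc $\{|s-t|\le r,\ \Re s\le t\}$.
\end{lemma}
\begin{proof}
We may assume that $w\not\equiv0$. Let $s,s+\zeta\in\Omega$ with $\Re\zeta>0$. By \eqref{eqn:w} in divergence form,
\[
\frac12\frac{\rd}{\rd\lambda}\|w(s+\lambda\zeta)\|^2\le-\Re\zeta\,\|\nabla w\|^2+C|\zeta|\,\|w\|\,\|\nabla w\|\le\frac{C|\zeta|^2}{\Re\zeta}\|w\|^2 .
\]
Choosing $\zeta=|y|/N+\ri y$, we obtain
\begin{equation}\label{eqn:vertical crude}
\psi(x+\ri y)\le\psi(x-|y|/N)+CN|y|
\end{equation}
whenever both points lie in $\Omega$. Thus the second claim follows from the first.

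Let $q(x)=\sqrt{x(t-x)}$, and let $A$ be a large constant. Suppose that $\psi-ANq$ attains its maximum over $[0,t]$ at an interior point $x_0$, and put $\delta=\min\{x_0,t-x_0\}$. Since $q''=-t^2/(4q^3)$, for $|x-x_0|\le\delta/4$ we have
\[
\psi(x)-\psi(x_0)\le AN\bigl(q'(x_0)(x-x_0)-c\delta^{-\frac32}(x-x_0)^2\bigr),\qquad|q'(x_0)|\le C\delta^{-\frac12}.
\]
Let $c'=\min\{\frac18,\frac rt\}$, so that the disc of radius $2c'\delta$ about $x_0$ lies in $\Omega$. We insert the last bound into \eqref{eqn:vertical crude} and average over the circle of radius $c'\delta$ about $x_0$. On this circle, $x-|y|/N-x_0$ has mean $O(\delta/N)$ and mean square at least $(c'\delta)^2/2$. Since $\psi$ is subharmonic, we get
\[
0\le AN\bigl(C\delta^{\frac12}/N-c\delta^{\frac12}\bigr)+CN\delta .
\]
This is false if $N_0$ and $A$ are large. Hence the maximum is attained at an endpoint. As $\psi(0)\le C$ and $\psi(t)\le0$, the first claim follows.
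\end{proof}

Next, we compute the effect of the gauge. The fields $(u\cdot\nabla)w$ and $(w\cdot\nabla)u$ have the same divergence, so \eqref{eqn:w} can be written as
\[
\partial_sw-\Delta w+(u\cdot\nabla)w=\mathcal Kw\coloneqq(1-\Pi)((w\cdot\nabla)u)-\Pi((w\cdot\nabla)u').
\]
Let $|s-\bar t|\le3r$. By \eqref{eqn:norms} and \eqref{eqn:analytic}, the operator $\mathcal K$ is bounded for the norms $\|\cdot\|_{n,\varrho}$, uniformly in $n$ and in $\varrho\in[\rho,2\rho]$. For a scalar function $a(s,x)$, the field $V=\re^{-a-\ri n\cdot x}w$ solves
\begin{equation}\label{eqn:V}
\partial_sV=(\nabla+\ri n)^2V+(g\cdot\nabla)V+\mathcal RV,
\end{equation}
where $g=2\nabla a-u$ and
\[
\mathcal R=\ri\,n\cdot(2\nabla a-u)+\Delta a+\nabla a\cdot\nabla a-u\cdot\nabla a-\partial_sa+\re^{-a-\ri n\cdot x}\,\mathcal K\,\re^{a+\ri n\cdot x}.
\]
Let $\|\mathcal R\|$ be the largest of the operator norms of $\mathcal R$ for $\|\cdot\|_{0,\varrho}$, $\varrho\in[\rho,2\rho]$. By \eqref{eqn:analytic} and \eqref{eqn:gauge bd},
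\begin{equation}\label{eqn:coeff}
\begin{aligned}
&|g|_{3\rho}\le C,&&\|\mathcal R\|\le C|n|&&\text{if }a=0,\\
&|g|_{3\rho}\le C\Gamma_n,&&\|\mathcal R\|\le\re^{C\Gamma_n}&&\text{if }a=a_n[u(s)].
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:vertical}
There are constants $y_0\in(0,r]$ and $C_1$ such that, for all $n\ne0$,
\begin{align*}
\|w(t+\ri y)\|_{n,2\rho}&\le\exp(C|n||y|)\,\|w(t)\|_{n,\rho}&&\text{for }|y|\le y_0,\\
\|w(t+\ri y)\|_{n,2\rho}&\le\exp\bigl(C\Gamma_n+\re^{C_1\Gamma_n}|y|\bigr)\|w(t)\|_{n,\rho}&&\text{for }|y|\le y_0/\Gamma_n .
\end{align*}
\end{lemma}
\begin{proof}
We treat $y\ge0$, the other case being the same. Let $\varrho(y)=\rho+Ay$ and $v_k=\re^{-\varrho(y)|k|}|\hat V(t+\ri y,k)|$. The symbol of $(\nabla+\ri n)^2$ is real, so this term does not contribute to the energy in the imaginary direction. For the transport term we use $|k-m|\le|k-m|^{1/2}(|k|^{1/2}+|m|^{1/2})$ and Young's convolution inequality. As long as $\varrho(y)\le2\rho$, we obtain
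\[
\frac12\frac{\rd}{\rd y}\sum_kv_k^2\le-A\sum_k|k|v_k^2+C|g|_{3\rho}\sum_k(1+|k|)v_k^2+\|\mathcal R\|\sum_kv_k^2 .
\]
We take $A=C$ in the first case of \eqref{eqn:coeff} and $A=C\Gamma_n$ in the second, so that the terms with $|k|$ are absorbed, and we apply Gr\"onwall's inequality. In the second case, passing between $V$ and $w$ costs a factor $|\re^{\pm a}|_{2\rho}\le\re^{C\Gamma_n}$.
\end{proof}

We now fix $c_0=1/(2C_1)$ in the definition of $\kappa_n$.

\begin{lemma}\label{lem:backward}
If $\frac N2\le|n|\le2N$ and $0\le\tau\le y_0N$, then
\[
\|w(t-\tau/N)\|_{n,2\rho}\le Cm_n\exp\bigl((N+C\kappa_n)\tau\bigr).
\]
\end{lemma}
\begin{proof}
Consider the subharmonic function
\[
\phi(s)=\log\bigl(\|w(s)\|_{n,2\rho}/m_n\bigr)+N^2(\Re s-t)
\]
on the half-disc $\{|s-t|\le y_0,\ \Re s\le t\}$. By Lemma~\ref{lem:convex} and $m_n\ge\re^{-N}\eps$, we have $\phi\le CN$ there. Seen from $t-\tau/N$, the circular arc has harmonic measure $O(\tau/N)$. On the diameter, harmonic measure is dominated by the Poisson kernel of the half-plane. Hence
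\begin{equation}\label{eqn:Poisson}
\phi(t-\tau/N)\le C\tau+\int_{|\xi|\le y_0N}\frac{\tau}{\tau^2+\xi^2}\,\phi^+(t+\ri\xi/N)\,\rd\xi .
\end{equation}
The first bound of Lemma~\ref{lem:vertical} gives $\phi^+(t+\ri\xi/N)\le C|\xi|$. Moreover,
\[
\int_0^X\frac{\tau\xi}{\tau^2+\xi^2}\,\rd\xi\le1+\tau\log X\qquad\text{for }X\ge1 .
\]
Thus \eqref{eqn:Poisson} is at most $C+C\tau\log N$, which proves the lemma if $\Gamma_n>c_0\log|n|$.

If $\Gamma_n\le c_0\log|n|$, the second bound of Lemma~\ref{lem:vertical} gives $\phi^+(t+\ri\xi/N)\le C\Gamma_n+CN^{-1/2}|\xi|$ for $|\xi|\le y_0N/\Gamma_n$. We use it on the range $\Gamma_n\le|\xi|\le y_0N/\Gamma_n$, which then contributes at most $C\tau(1+N^{-1/2}\log N)$ to \eqref{eqn:Poisson}. On each of the two remaining ranges we use the first bound, and obtain at most $C+C\tau\log\Gamma_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
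We start with the frequencies $|n|>2N$ in (i). We apply Duhamel's formula on $[t-A/N^2,t]$, where $A$ is a large constant. By Lemma~\ref{lem:convex} and the bound $\|\re^{x\Delta}\Pi\divergence\|_{L^2\to L^2}\le Cx^{-1/2}$,
\[
\|P_{>2N}w(t)\|\le C\re^{-3A+C\sqrt A}\eps+C_A\eps/N .
\]
This is at most $\eta\eps/2$ if $A$, and then $N_0$, are large.

Now let $N+C_0\kappa_n\le|n|\le2N$. Put $X(\tau)=\re^{-N\tau}\hat w(t-\tau/N,n)$ and $\lambda=(|n|^2-N^2)/N\ge2C_0\kappa_n$. The coefficient at $n$ of the right-hand side of \eqref{eqn:w} is at most $CN\|w\|_{n,2\rho}$. By Lemma~\ref{lem:backward},
\[
|X(\tau)|+|X'(\tau)-\lambda X(\tau)|\le Cm_n\re^{C\kappa_n\tau}.
\]
We use the identity
\begin{equation}\label{eqn:ODE}
X(0)=\re^{-\lambda T}X(T)-\int_0^T\re^{-\lambda\tau}(X'-\lambda X)\,\rd\tau
\end{equation}
with $T=1$. For large $C_0$, it gives $|\hat w(t,n)|\le Cm_n/C_0$. Together with \eqref{eqn:mn}, this proves (i) once $C_0$ is large enough.

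For (ii), let $V$ be defined with $a=a_n[u(s)]$. Put $X(\tau)=\re^{-N\tau}\hat V(t-\tau/N,k)$ and $\lambda=(|n+k|^2-N^2)/N\ge2C_0$. If $N_0$ is large, then $\kappa_n\le\log\Gamma_*$. By \eqref{eqn:V}, \eqref{eqn:coeff} and Lemma~\ref{lem:backward},
\[
|X(\tau)|\le C_km_n\re^{C\tau},\qquad|X'(\tau)-\lambda X(\tau)|\le C_kN^{-1}m_n\re^{C\tau},
\]
where the constant $C$ in the exponents does not depend on $k$. We may assume that $2C_0\ge C+1$. Then \eqref{eqn:ODE} with $T=\log N$ gives $|X(0)|\le C_km_n/N$.
\end{proof}

\section{Incompatibility of two gauges}\label{sec:density}
We now show that the constraints of Proposition~\ref{prop:edge}\,(ii) for two different states can be combined to reach arbitrarily far inside the sphere $|n|=N$. This section does not involve the evolution.

\begin{prop}\label{prop:two gauges}
Let $U\ne\tilde U$ belong to $\cA$, and let $M,\eta_1>0$. There exist a set $\cD\subseteq\{n\colon\Gamma_n\le\Gamma_*\}$ of lower density at least $\frac12$ and, for $n\in\cD$, scalar trigonometric polynomials $p_n,\tilde p_n$, taken from a finite list, such that
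\begin{equation}\label{eqn:chi}
\bigl\|\re^{-a_n[U]}p_n+\re^{-a_n[\tilde U]}\tilde p_n-1\bigr\|<\eta_1,
\end{equation}
and such that $|n+k|\ge|n|+M$ whenever $-k$ is a frequency of $p_n$ or of $\tilde p_n$.
\end{prop}

Almost every $\theta\in\mathbb S^{d-1}$ is Diophantine, in the sense that $|\theta\cdot m|\ge c_\theta|m|^{-d-1}$ for all $m\ne0$. For such $\theta$, the function $a_\theta[U]$ is holomorphic on every strip $\{|\Im z|<r_0\}$ on which $U$ is holomorphic, and $2\theta\cdot\nabla a_\theta[U]=\theta\cdot U$. Let $\cP_{\theta,M}$ be the space of trigonometric polynomials with frequencies in $\{k\colon\theta\cdot k\le-M\}$.

\begin{lemma}\label{lem:dense}
Let $U\ne\tilde U$ belong to $\cA$. For almost every $\theta$ and every $M>0$, the space
\[
\re^{-a_\theta[U]}\cP_{\theta,M}+\re^{-a_\theta[\tilde U]}\cP_{\theta,M}
\]
is dense in $L^2(\TT^d;\CC)$.
\end{lemma}
\begin{proof}
Let $h=\tilde U-U$ and $b_\theta=a_\theta[h]$. Let $\Theta$ be the set of Diophantine directions for which density fails for some $M$. Suppose, for a contradiction, that $\Theta$ is not null. After removing a null set, we may assume that every neighbourhood of every point of $\Theta$ meets $\Theta$ in a set which is not null. Note that a subset of the sphere which is not null contains a basis of $\RR^d$.

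\emph{Step 1: continuation along lines.} Let $\theta\in\Theta$, and let $W\ne0$ be orthogonal to the space in the statement. Then $F=\re^{-a_\theta[U]}W$ and $G=\re^{-a_\theta[\tilde U]}W$ have their spectra in $\{\theta\cdot k>-M\}$, and $F=\re^{b_\theta}G$. For almost every $x$, the function
\[
\RR\ni\zeta\longmapsto\frac{\re^{\ri M\zeta}F(x+\zeta\theta)}{\zeta+\ri}
\]
belongs to the Hardy space $\mathcal H^2$ of the upper half-plane. Indeed, this is clear for the Fourier partial sums of $F$, and the formula defines a bounded map from $L^2(\TT^d)$ to $L^2(\TT^d;L^2(\RR))$. The same holds for $G$.

Consequently, for $x$ in a set of positive measure, $\zeta\mapsto\re^{b_\theta(x+\zeta\theta)}$ agrees on $\RR$ with a quotient of two nonzero $\mathcal H^2$ functions. By the uniqueness theorem for boundary values, this quotient is a meromorphic continuation to the upper half-plane. Since $b_\theta$ is real, reflection gives a meromorphic continuation to $\CC$.

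This property is invariant under moving $x$ along $\theta$, so it holds on a subset of $\theta^\perp$ of positive measure. We apply Theorem~\ref{thm:mero} in the coordinates $z=\xi+\zeta\theta$, where $\xi\in\theta^\perp\otimes\CC$ and $|\Im\xi|<2\rho$. It shows that $\re^{b_\theta}$ extends to a meromorphic function $g_\theta$ on
\[
\mathcal C_\theta=\{z\in\CC^d\colon\dist(\Im z,\RR\theta)<2\rho\}.
\]
Near $\RR^d$, we have
\begin{equation}\label{eqn:logder}
\theta\cdot h=2\,\theta\cdot\nabla g_\theta/g_\theta .
\end{equation}

\emph{Step 2: the field $h$ is entire.} Fix $\theta_0\in\Theta$ and $T>0$. The convex tube
\[
\mathcal T=\{z\in\CC^d\colon\dist(\Im z,[-T,T]\theta_0)<\rho\}
\]
is contained in $\mathcal C_\theta$ for all $\theta$ close to $\theta_0$. Using \eqref{eqn:logder} for a basis of such directions in $\Theta$, we see that $h$ extends meromorphically to $\mathcal T$. Then \eqref{eqn:logder} holds on $\mathcal T$ for all these directions.

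Let $\Sigma$ be an irreducible component of the polar set of $h$ in $\mathcal T$. Each $g_\theta$ has an integer order along $\Sigma$. Some integer $k$ occurs for a set of directions which is not null, and hence for a basis $\theta_1,\dots,\theta_d$. Near a generic point of $\Sigma$, let $\gamma$ be a defining function of $\Sigma$. There, each $g_{\theta_i}/\gamma^k$ is holomorphic and does not vanish. By \eqref{eqn:logder}, the field
\[
h-2k\,\nabla\gamma/\gamma
\]
is holomorphic near that point. The singular part of $h$ is thus locally a gradient, and the functions $\partial_ih_l-\partial_lh_i$ have no pole along $\Sigma$. As $\Sigma$ was arbitrary, they are holomorphic on $\mathcal T$.

Since $h$ is divergence-free, $\Delta h_l=\sum_i\partial_i(\partial_ih_l-\partial_lh_i)$ is holomorphic and periodic on $\mathcal T$. Shifting the contour gives $|\hat h(m)|\le C_T\re^{-T|\theta_0\cdot m|}$. This holds for every $T$ and for a basis of directions $\theta_0$. Hence $h$ is entire.

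\emph{Step 3: conclusion.} Let $\theta\in\Theta$, let $x$ be as in Step 1, and put $\varphi(\zeta)=b_\theta(x+\zeta\theta)$. By Step 2, $\varphi$ is entire and bounded on horizontal strips. It is also real on $\RR$. In the upper half-plane, $\re^\varphi$ is a quotient of $\mathcal H^2$ functions and has neither zeros nor poles. By the canonical factorisation, $\Re\varphi$ is there a difference of two positive harmonic functions. Harnack's inequality gives $|\Re\varphi(\zeta)|\le C(1+|\zeta|^2)$ for $\Im\zeta\ge1$, and this bound extends to $\CC$ by reflection. So $\varphi$ is a polynomial. Being bounded on $\RR$, it is constant.

Therefore $\theta\cdot h=2\theta\cdot\nabla b_\theta$ vanishes on the line $x+\RR\theta$, which is dense in $\TT^d$. Since $\Theta$ contains a basis, we obtain $h=0$, a contradiction.
\end{proof}

Incompressibility is essential here. The lemma is false for $U=0$ and $\tilde U=2\nabla\log\gamma$, where $\gamma$ is a nonconstant positive trigonometric polynomial.

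\begin{proof}[Proof of Proposition~\ref{prop:two gauges}]
For almost every $\theta$, Lemma~\ref{lem:dense} provides $p,\tilde p\in\cP_{\theta,M+1}$ for which \eqref{eqn:chi} holds with $a_\theta$ in place of $a_n$. Consider any sequence with $n/|n|\to\theta$ and $\Gamma_n\le\Gamma_*$. The Fourier coefficients of $a_n[U]$ converge to those of $a_\theta[U]$, and they are dominated by $\Gamma_*\re^{\rho|m|}|\hat U(m)|$. Thus $a_n[U]\to a_\theta[U]$ uniformly, and the same holds for $\tilde U$. Hence there is an open cap about $\theta$ such that $p,\tilde p$ satisfy \eqref{eqn:chi} whenever $n/|n|$ lies in the cap and $\Gamma_n\le\Gamma_*$. After shrinking the cap, we also have
\[
|n+k|\ge|n|+k\cdot n/|n|\ge|n|+M
\]
for each frequency $-k$ of $p$ or $\tilde p$.

These caps cover almost all of the sphere, so finitely many of them cover at least $\frac34$ of its measure. We let $\cD$ be the set of $n$ with $\Gamma_n\le\Gamma_*$ whose direction lies in one of these finitely many caps. By the choice of $\Gamma_*$, its lower density is at least $\frac12$.
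\end{proof}

\section{Covering bounds and proof of rigidity}\label{sec:proof}
We now use Sections~\ref{sec:local} and~\ref{sec:density} to count states at resolution $\eps_L$, and we compare the result with Proposition~\ref{prop:small}.

\subsection{Covering bounds}
We equip $L^2\times L^2$ with the maximum of the two norms. Given a thin subspace $Y$ and $\delta>0$, let
\[
Z_{t,L}=\bigl\{(U,\tilde U)\in\Phi_t(\cB)\times\Phi_t(\cB')\colon\|\tilde U-U\|\ge\delta,\ \dist(\tilde U-U,Y)\le\eps_L^2\bigr\}.
\]

\begin{prop}\label{prop:cover}
The following hold uniformly for $t\in I$.
\begin{enumerate}[label=(\roman*)]
\item For large $L$, we have $\log\cN(\Phi_t(\cB),\eps_L)\le\sH_t(L)+CL^{d+1}$.
\item For every $A>0$, we have $\log\cN(Z_{t,L},\eps_L)\le\sH_t(L)-AL^{d+1}$ if $L$ is large enough.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of (i)]
We pass from the scale $\eps_j$ to the scale $\eps_{j+1}$, for large integers $j$. Put
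\[
\ell_j=\log(\eps_j/\eps_{j+1})=t(2j+1),\qquad S_j=\{n\ne0\colon|n|<j+1+C_0\kappa_n\}.
\]
The set $S_j$ is symmetric, and it is contained in $\{|n|\le2j\}$.

Take a subset of $\Phi_t(\cB)$ of diameter at most $2\eps_j$, and a maximal $\eps_{j+1}$-separated family in it. The difference $w$ of two members of the family has norm $\re^{-tN^2}$ with $|N-j|\le1$. By Proposition~\ref{prop:edge}\,(i), $\|P_{S_j}w\|\ge\frac12\eps_{j+1}$. By \eqref{eqn:volume}, the logarithm of the cardinality of the family is at most
\[
(d-1)\,\#S_j\,\log(1+8\re^{\ell_j})\le(d-1)\ell_j\#S_j+Cj^d .
\]
The balls of radius $\eps_{j+1}$ centred at the family cover the subset.

We iterate from a fixed $j_0$ up to $L$, starting from a finite cover of the compact set $\cA$. In the sum $\sum_j(d-1)\ell_j\#S_j$, the pairs $(j,n)$ with $|n|\le j$ contribute at most $\sH_t(L)$. Each $n$ satisfies $j<|n|<j+1+C_0\kappa_n$ for at most $2+C_0\kappa_n$ values of $j$. Hence, by Lemma~\ref{lem:count},
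\begin{equation}\label{eqn:sum S}
\sum_{j_0\le j<L}(d-1)\ell_j\#S_j\le\sH_t(L)+CL\sum_{0<|n|\le2L}\kappa_n\le\sH_t(L)+CL^{d+1}.
\end{equation}
This proves (i).
\end{proof}

\begin{proof}[Proof of (ii)]
Fix a large integer $M$. In this proof, $C$ and $c$ may depend on $Y$, but not on $M$, on $\delta$, or on the point $(U_*,\tilde U_*)$ below. The initial scale $j_0$ and the terms $o(1)$, which refer to $j\to\infty$, may depend on all of these.

\emph{Step 1: localisation.} Let $(U_*,\tilde U_*)\in\cA^2$ with $\|\tilde U_*-U_*\|\ge\delta$. We apply Proposition~\ref{prop:two gauges} to this pair, with $M+1+C_0$ in place of $M$ and with $\eta_1=\eta/(2\sqrt d)$. For $n\in\cD$, put
\[
\chi_n=\re^{-a_n[U_*]}p_n+\re^{-a_n[\tilde U_*]}\tilde p_n .
\]
Let $\eta_2>0$ be a small constant. By \eqref{eqn:gauge bd}, the point $(U_*,\tilde U_*)$ has a neighbourhood $\cO$ in $\cA^2$ on which
\begin{equation}\label{eqn:nbhd}
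\bigl|\chi_n-\re^{-a_n[U]}p_n-\re^{-a_n[\tilde U]}\tilde p_n\bigr|_\rho\le\eta_2\qquad\text{for all }n\in\cD .
\end{equation}
By compactness, finitely many such neighbourhoods cover all the sets $Z_{t,L}$. It therefore suffices to prove, for large $L$, that
\begin{equation}\label{eqn:goal}
\log\cN(Z_{t,L}\cap\cO,\eps_L)\le\sH_t(L)+(C-cM)L^{d+1}.
\end{equation}

\emph{Step 2: a preliminary subdivision.} Let $j_0\le j<L$, and define
\[
T_j=\{n\in\cD\colon j-M\le|n|\le j\}\subseteq S_j .
\]
Consider the real-linear map
\[
\mathcal E\colon L^2\to\ell^2(T_j;\CC^d),\qquad(\mathcal Ew)_n=\widehat{\chi_nw}(n)-\hat w(n).
\]
Its squared Hilbert--Schmidt norm is at most $d\sum_{n\in T_j}\|\chi_n-1\|^2\le\frac14\eta^2\#T_j$. Let $Q$ be the spectral projection of $\mathcal E^*\mathcal E$ onto $(\eta^2,\infty)$. Then
\begin{equation}\label{eqn:E}
\operatorname{rank}Q\le\tfrac14\#T_j,\qquad\|\mathcal Ew\|\le\eta\|w\|+Cj^{\frac d2}\|Qw\|.
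\end{equation}

Take a subset of $Z_{t,L}\cap\cO$ of diameter at most $2\eps_j$. We divide it into \emph{cells}, on each of which the two quantities
\[
P_{\le3j}(\tilde U-U)\qquad\text{and}\qquad QU
\]
vary by at most $j^{-d}\eps_{j+1}$. The first quantity lies within $\eps_L^2\le\eps_{j+1}^2$ of the space $P_{\le3j}Y$, whose dimension is at most $Cj^{d-1}$. By \eqref{eqn:volume}, the number of cells can be taken to be at most
\begin{equation}\label{eqn:cells}
\bigl(Cj^d\re^{\ell_j}\bigr)^{Cj^{d-1}+\frac14\#T_j}\le\exp\bigl(Cj^d+\tfrac12\ell_j\#T_j\bigr).
\end{equation}

\emph{Step 3: within a cell, the modes in $T_j$ are negligible.} Let $(u(t),v(t))$ and $(u'(t),v'(t))$ be two points of the same cell, at distance $\eps=\re^{-tN^2}\ge\eps_{j+1}$. Then $|N-j|\le1$. Put $w=u(t)-u'(t)$ and $\tilde w=v(t)-v'(t)$. Proposition~\ref{prop:edge} applies to both differences, and
\begin{equation}\label{eqn:in cell}
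\|P_{\le3j}(w-\tilde w)\|\le j^{-d}\eps,\qquad\|Qw\|\le j^{-d}\eps .
\end{equation}
One of $w,\tilde w$ has norm $\eps$, and $\|P_{>3j}\tilde w\|\le\eta\eps$. In either case, $\|w\|\ge(1-2\eta)\eps$.

For $n\in T_j$, we use \eqref{eqn:nbhd} to write
\[
\chi_nw=p_n\re^{-a_n[u(t)]}w+\tilde p_n\re^{-a_n[v(t)]}\tilde w+\tilde p_n\re^{-a_n[v(t)]}(w-\tilde w)+\varphi_nw,\qquad|\varphi_n|_\rho\le\eta_2 .
\]
We take the Fourier coefficient at $n$ of each term, and estimate it in $\ell^2(T_j)$. If $-k$ is one of the finitely many frequencies of $p_n$ or $\tilde p_n$, then $|n+k|\ge j+1+C_0\ge N+C_0$. By Proposition~\ref{prop:edge}\,(ii) and \eqref{eqn:mn}, the first two terms contribute $o(1)\eps$. The third term also contributes $o(1)\eps$, by \eqref{eqn:norms}, \eqref{eqn:in cell} and
\[
\sum_{|n|\le j}\|w-\tilde w\|_{n,\rho}^2\le C\|P_{\le3j}(w-\tilde w)\|^2+Cj^d\re^{-4\rho j}\eps^2 .
\]
The last term contributes at most $C\eta_2\eps$, by \eqref{eqn:norms}. If $\eta_2$ is small and $j_0$ is large, the total is at most $\eta\eps$. By \eqref{eqn:E} and \eqref{eqn:in cell}, it follows that $\|P_{T_j}w\|\le3\eta\eps$.

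Since $w$ is real, the same bound holds on $-T_j$. Setting $S_j'=S_j\setminus(T_j\cup-T_j)$ and using Proposition~\ref{prop:edge}\,(i), we conclude that
\begin{equation}\label{eqn:separated}
\|P_{S_j'}w\|\ge(1-2\eta)\eps-\eta\eps-6\eta\eps\ge\tfrac12\eps_{j+1}.
\end{equation}

\emph{Step 4: summation over scales.} By \eqref{eqn:separated} and \eqref{eqn:volume}, an $\eps_{j+1}$-separated family in a cell has at most $(1+8\re^{\ell_j})^{(d-1)(\#S_j-\#T_j)}$ members. Combining this with \eqref{eqn:cells} and $d\ge2$, we see that the passage from $\eps_j$ to $\eps_{j+1}$ increases the logarithm of the covering number by at most
\[
(d-1)\ell_j\#S_j-\tfrac12\ell_j\#T_j+Cj^d .
\]
Since $\cD$ has lower density at least $\frac12$, for large $L$ it contains at least $cL^d$ frequencies with $L/8\le|n|\le L/2$. Each of them belongs to $T_j$ for at least $M$ values of $j\in[L/8,L)$. Hence $\sum_{j_0\le j<L}\ell_j\#T_j\ge cML^{d+1}$. The size of the initial cover of $\cA^2$ does not depend on $L$. Together with \eqref{eqn:sum S}, this gives \eqref{eqn:goal}.
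\end{proof}

\subsection{Proof of rigidity}
We first note that $\Phi_t$ is injective. Indeed, two solutions which agree at time $t$ agree for slightly later times. By Lemma~\ref{lem:analytic} they then agree on $(0,t]$, and so at time $0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a box and $\delta>0$. Let $G$ be the set of $u_0\in\cB$ for which there exist $t\in I$ and $v_0\in\cB'$ such that $\Phi_t(v_0)-\Phi_t(u_0)$ belongs to $Y$ and has norm at least $2\delta$. By injectivity, the data for which the theorem fails are covered by countably many sets of this form. It suffices to show that $G$ is contained in a closed set which is null for every diffuse measure. Such a set is nowhere dense, because $\mu_0$ is diffuse and has full support.

Let $I_L\subseteq I$ be a set of at most $\re^{CL^2}$ times which is $\re^{-3(\bar t+r)L^2}$-dense in $I$. Let $L$ be large and $u_0\in G$. By \eqref{eqn:analytic}, there exist $t\in I_L$ and $v_0\in\cB'$ with $(\Phi_t(u_0),\Phi_t(v_0))\in Z_{t,L}$. For each $t\in I_L$, take a minimal cover of $Z_{t,L}$ by sets of diameter at most $2\eps_L$, and choose a point $(z,\tilde z)$ in each of them. Then $G$ is contained in the union $G_L$, over all these $t$ and $z$, of the closed sets
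\[
\{u_0\in\cB\colon\|\Phi_t(u_0)-z\|\le2\eps_L\}.
\]
Let $\nu_0$ be diffuse. By Propositions~\ref{prop:small} and~\ref{prop:cover}\,(ii), for every $A$ and all large $L$,
\[
\nu_0(G_L)\le\exp\bigl(CL^2+(C-A)L^{d+1}\bigr),
\]
where $C$ does not depend on $A$. Thus $\nu_0(G_L)\to0$. The intersection of the sets $G_L$ is the required closed set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
Let $Y$ be finite-dimensional, and let $\cX$ be given by Theorem~\ref{thm:main}. Choose a $\sigma$-compact subset of $\WP(t)\setminus\cX$ with the same $\nu_0$-measure as $\WP(t)$, and let $K_Y$ be its image under $\Phi_t$. Then $K_Y$ is $\sigma$-compact, it carries $\nu_t$, and it meets each coset of $Y$ at most once.

For (i), we take $Y=E_L$. The map $P_{>L}$ is continuous and injective on $K_Y$, so it has a Borel inverse, which defines $\Psi_L$. Any Borel event thus agrees almost everywhere with an event that depends only on $P_{>L}u$. The upper limit of these events as $L\to\infty$ is a tail event.

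For (ii), we take $Y=\RR h$, so that $K_Y\cap(K_Y+h)=\emptyset$.

For (iii), let $\gamma$ be a Gaussian measure. If $\gamma$ is a Dirac mass, the claim holds because $\nu_0$ has no atoms and $\Phi_t$ is injective. Otherwise, let $h\ne0$ belong to its Cameron--Martin space, and take $Y=\RR h$. The sets $K_Y+\lambda h$, $\lambda\in\RR$, are pairwise disjoint. By the Cameron--Martin theorem, they are either all $\gamma$-null or all of positive measure. The latter is impossible, so $\gamma(K_Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Cover $G$ by finitely many balls $\cB$ coming from boxes with $\bar t=t$. Proposition~\ref{prop:cover}\,(i) gives $\log\cN(\Phi_t(G),\eps_L)\le\sH_t(L)+CL^{d+1}$. One of the sets $G\cap\cB$ has positive measure for the given diffuse measure, so Proposition~\ref{prop:small} gives $\log\cN(\Phi_t(G),\eps_L)\ge\sH_t(L)-CL^{d+1}$. Given $\ell$, we choose $L$ with $tL^2\le\ell<t(L+1)^2$, and conclude by monotonicity and \eqref{eqn:H}.
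\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heat}]
By the Lusin--Souslin theorem, $\Phi_t$ maps Borel sets to Borel sets. If the claim fails, there is a box with $\bar t=t$ and $\cB'=\cB$ such that $K=\Phi_t(\cB)$ has positive $\mu_t$-measure. By the Cameron--Martin theorem, all the sets $K+\lambda e_1$ have positive measure, so two of them intersect in a set of positive measure. Translating back, we find $\lambda\ne0$ such that $K'=K\cap(K+\lambda e_1)$ satisfies $\mu_t(K')>0$.

Take $Y=\RR e_1$ and $\delta=|\lambda|$. For $U\in K'$, we have $(U,U-\lambda e_1)\in Z_{t,L}$. By Proposition~\ref{prop:cover}\,(ii), $\log\cN(K',\eps_L)\le\sH_t(L)-L^{d+1}$ for large $L$. On the other hand, under $\mu_t$ the coordinates in the basis $(e_i)$ are independent Gaussians with standard deviations $\lambda_i^{-\alpha/2}\re^{-t\lambda_i}$. A ball of radius $2\eps_L$ therefore has measure at most
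\[
\prod_{i\le D}4\eps_L\lambda_i^{\alpha/2}\re^{t\lambda_i}\le\exp\bigl(-\sH_t(L)+C_\alpha L^d\log L\bigr).
\]
Letting $L\to\infty$, we obtain $\mu_t(K')=0$, a contradiction.
\end{proof}

\end{document}
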